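\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\load}{\operatorname{load}}

\title[Diameter bounds for complexes with small nonfaces]{A nearly polynomial diameter bound for complexes with small minimal nonfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

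\begin{document}

\begin{abstract}
Normal flag complexes satisfy the Hirsch bound, by a theorem of Adiprasito and Benedetti. Once minimal nonfaces with three vertices are allowed, the only bounds known in high dimension were the quasi-polynomial ones that hold for all normal complexes. We prove that a normal complex on $n$ vertices whose minimal nonfaces have at most $h$ vertices has diameter $n^{O(h\log\log n)}$, whatever its dimension. Benedetti and Menara asked for the bound $n^{h-1}$, so this answers their question up to a factor $O(\log\log n)$ in the exponent. Our bound persists if very large minimal nonfaces are allowed as well. In the other direction, we construct normal complexes of diameter $\Omega(n^{1.16})$ whose minimal nonfaces have at most three vertices. This answers a question of Labb\'e, Manneville and Santos in the negative.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
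\tableofcontents

\section{Introduction}

Consider a pure $(d-1)$-dimensional simplicial complex $\Delta$ on $n$ vertices. Two facets are adjacent in its \emph{dual graph} if they differ in one vertex, and $\diam(\Delta)$ denotes the diameter of this graph. The complex is \emph{normal} if any two facets $F,F'$ are joined by a path of facets that all contain $F\cap F'$. The graph of a simple polytope with $n$ facets is the dual graph of a normal complex on $n$ vertices, so bounding $\diam(\Delta)$ is the combinatorial form of the Hirsch problem.

Every normal complex satisfies the Larman--Barnette bound $2^{d-2}n$ \cite{Lar70,Bar74} and the Kalai--Kleitman bound $n^{1+\log d}$ \cite{KK92}; see \cite{San13,LMS17}. (Throughout, $\log$ has base $2$.) The latter has been refined several times \cite{Tod14,LGY26,BM26}, but for $n=2d$ the exponent in all these refinements has order $\log n$. Hirsch's bound $n-d$ is false for polytopes \cite{San12}, and OpenAI has recently announced polytopes of superpolynomial diameter; see the account in \cite{CW26}. This leaves the task of finding the properties of a complex that keep its diameter small.

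One such property is \emph{flagness}. If all minimal nonfaces of a normal complex have two vertices, then $\diam(\Delta)\le n-d$, as shown by Adiprasito and Benedetti \cite{AB14}. Novik \cite[Thm.~3.9]{LMS17} and Benedetti--Menara \cite{BM26} extended this to bounds in terms of several measures of non-flagness, such as the banner number and the flag deficiency. None of these results covers the most direct measure, the size $h$ of the largest minimal nonface. For instance, a join of triangle boundaries has $h=3$, but its flag deficiency is $d-1$. Two questions have been asked about $h$:
\begin{itemize}
\item Is $\diam(\Delta)\le n^{h-1}$? \cite[Question~9.5]{BM26}, where our $h$ is called $h+1$.
\item Is $\diam(\Delta)\le 2^{h-2}n$, or at least $\diam(\Delta)\le c_h\,n$? \cite[Question~D]{LMS17}, \cite[Questions~9.5 and~9.6]{BM26}.
\end{itemize}
As far as we know, even for $h=3$ no improvement on the general bounds was available. In Part~I we come close to a positive answer to the first question, and in Part~II we answer the second.

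\bigskip
\noindent{\bfseries Part I: Upper bounds.}\par\smallskip

\textbf{(Ia) Small minimal nonfaces.} Our main result replaces the exponent $\log d$ of Kalai and Kleitman by $O(h\log\log n)$.

\begin{mainthm}\label{thm:A}
There is an absolute constant $C$ with the following property. If $\Delta$ is a normal complex on $n\ge4$ vertices, of any dimension, and all its minimal nonfaces have at most $h\ge2$ vertices, then
\[
\diam(\Delta)\ \le\ n^{C\,h\log\log n}.
\]
\end{mainthm}

The hypothesis says that the Stanley--Reisner ideal of $\Delta$ is generated in degrees at most $h$. For a simple polytope it is a Helly property: a family of facets has a common point as soon as any $h$ or fewer of them do. For fixed $h$, one can also replace $n$ by $n-d$ in the bound (Corollary~\ref{cor:height}). We have not been able to remove the factor $\log\log n$, so a polynomial bound remains open for each $h\ge3$.

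\bigskip
\textbf{(Ib) Small or large minimal nonfaces.} The proof allows a second range of sizes. For integers $h\ge2$ and $k\ge0$, we use the condition
\[
(\mathrm G_{h,k})\qquad\text{every minimal nonface has at most $h$ or more than $d-k$ vertices.}
\]

\begin{mainthm}\label{thm:B}
There is an absolute constant $C$ such that every normal $(d-1)$-dimensional complex $\Delta$ on $n\ge4$ vertices with property $(\mathrm G_{h,k})$ satisfies
\[
\diam(\Delta)\ \le\ n^{C\,(h\log\log n\,+\,\log(k+2))}.
\]
\end{mainthm}

Main Theorem~\ref{thm:A} follows by taking $k=0$. For $k=d$ the condition is empty, and we get a bound of Kalai--Kleitman type. The case $h=2$ is the property $(\mathrm G_k)$ of Benedetti and Menara. Their bound in that case is stronger than ours, but it assumes that the flag completion of $\Delta$ is pure and normal of dimension $d-1$. We need no such assumption. In particular, normal skeleta of flag complexes, the subject of \cite[Question~9.4]{BM26}, have diameter $n^{O(\log\log n)}$.

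Here is the idea of the proof. Measure lengths in units of the largest diameter that can be achieved with $7n/8$ vertices. Following Kalai and Kleitman, one can grow a face $\rho$ whose star reaches almost from one end of the complex to the other, losing one unit at each end for each new vertex. This costs about $d$ units in all. We keep at each end a \emph{marker}: a face of the link of $\rho$ that pins the star of $\rho$ to that end. New vertices that are compatible with both markers cost nothing. A large marker that excludes too many vertices can be thinned out, and this can be repeated only $O(h\log n)$ times. The difficulty lies with small markers, which have to be replaced whenever a new vertex conflicts with them. We show that the vertices can be chosen so that this happens only $(h\log n)^{O(h)}$ times (Theorem~\ref{thm:game}).

\bigskip
\noindent{\bfseries Part II: Lower bounds.}\par\smallskip

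A linear bound fails as soon as one goes beyond flag complexes.

\begin{mainthm}\label{thm:C}
For all integers $r\ge0$ and $\ell\ge1$ there is a normal complex $\Gamma_{r,\ell}$, all of whose minimal nonfaces have at most three vertices, with
\[
d=2^{r+1},\qquad n=4^r(\ell+10)-2^{r+3},\qquad \diam(\Gamma_{r,\ell})\ \ge\ 5^r\ell .
\]
In particular $\diam(\Gamma_{r,10})\ge\frac14\,n^{\log_45}$, where $\log_45>1.16$.
\end{mainthm}

So for each fixed $h\ge3$, the largest possible diameter lies between $\Omega(n^{1.16})$ and $n^{O(\log\log n)}$.

\medskip
\textbf{Organization.} Section~\ref{sec:time} sets up the induction and Section~\ref{sec:game} contains the probabilistic core of the argument. Main Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:upper}, and Main Theorem~\ref{thm:C} in Section~\ref{sec:lower}. We end with examples (Section~\ref{sec:examples}) and questions (Section~\ref{sec:questions}).

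\section{Timetables and the Kalai--Kleitman bound}\label{sec:time}

\textbf{Notation.} Complexes are finite and contain the empty face. They need not be pure unless they are called normal. The vertex set is $V$, and every vertex is a face. We write $\sigma+v$ for $\sigma\cup\{v\}$, and $\lk_\Delta(\sigma)$ for the complex of all $\tau\subseteq V\setminus\sigma$ with $\sigma\cup\tau\in\Delta$. For a function $y$ on $V$ and $X\subseteq V$ we put $y(X)=\sum_{v\in X}y(v)$.

We use a variant of the connected layer families of Eisenbrand, H\"ahnle, Razborov and Rothvo\ss{} \cite{EHRR10}. Discarding layers can create large minimal nonfaces, so we keep the faces and only narrow the range of layers under consideration.

\begin{definition}
A \emph{timetable} on a complex $\Delta$ assigns to each face $\sigma$ a nonempty finite interval of integers $I(\sigma)$, such that $I(\tau)\subseteq I(\sigma)$ whenever $\sigma\subseteq\tau$. An interval $J\subseteq I(\emptyset)$ is a \emph{window} if for every face $\sigma$ and every $t\in J\cap I(\sigma)$ there is a facet $F\supseteq\sigma$ with $I(F)=\{t\}$.
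\end{definition}

Fix $h\ge2$ and $k\ge0$. A complex has \emph{type} $(n,d)$ if it has $n$ vertices, its faces have at most $d$ vertices, and it satisfies $(\mathrm G_{h,k})$ for this $d$. Let $f(n,d)$ be the largest cardinality of a window, over all timetables on complexes of type $(n',d')$ with $n'\le n$ and $d'\le d$. A window has no more elements than there are facets. Hence $f$ is finite, and $f(0,d)=f(n,0)=1$.

\begin{lemma}\label{lem:normal}
If $\Delta$ is a normal $(d-1)$-dimensional complex on $n$ vertices that satisfies $(\mathrm G_{h,k})$, then $\diam(\Delta)<f(n,d)$.
\end{lemma}

\begin{proof}
Let $F_0$ be one of two facets at distance $\diam(\Delta)$, and let $I(\sigma)$ be the set of distances from $F_0$ to the facets containing $\sigma$. By normality this is an interval. So $I$ is a timetable, and $\{0,\dots,\diam(\Delta)\}$ is a window.
\end{proof}

For a face $\sigma$ and an interval $J'$, put
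\[
V(\sigma,J')=\{v\in V\setminus\sigma:\ \sigma+v\in\Delta,\ I(\sigma+v)\cap J'\ne\emptyset\}.
\]

\begin{lemma}\label{lem:link}
Let $J$ be a window for a complex $\Delta$ of type $(n,d)$. For every face $\sigma$ and every interval $J'\subseteq J\cap I(\sigma)$,
\[
|J'|\ \le\ f\big(|V(\sigma,J')|,\ d-|\sigma|\big).
\]
\end{lemma}

\begin{proof}
Let $\Delta'$ be the subcomplex of $\lk_\Delta(\sigma)$ induced on $V(\sigma,J')$, with the timetable $\tau\mapsto I(\sigma\cup\tau)$. Each minimal nonface of $\Delta'$ has the form $M\setminus\sigma$ for a minimal nonface $M$ of $\Delta$. So $\Delta'$ has type $(|V(\sigma,J')|,d-|\sigma|)$. If $F\supseteq\sigma$ is a facet of $\Delta$ with $I(F)=\{t\}\subseteq J'$, then $F\setminus\sigma$ is a facet of $\Delta'$. Hence $J'$ is a window for $\Delta'$.
\end{proof}

In low dimension we use the argument of \cite{KK92}, which we repeat in this language.

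\begin{lemma}\label{lem:KK}
For $n\ge1$ we have $f(n,d)\le(2d+1)^{1+\log n}$.
\end{lemma}

\begin{proof}
Let $d\ge1$ and $u=f(\lfloor n/2\rfloor,d)$, and take a window $J$ that attains $f(n,d)$. Suppose $|J|>2u$, and let $J_1$ and $J_2$ consist of the first and the last $u+1$ elements of $J$. By Lemma~\ref{lem:link}, both sets $V(\emptyset,J_i)$ have more than $n/2$ elements, so they share a vertex $v$. Then $I(\{v\})$ contains the middle $|J|-2u$ elements of $J$, and Lemma~\ref{lem:link} gives $f(n,d)\le2u+f(n,d-1)$. This inequality is trivial if $|J|\le 2u$. Iterating in $d$, we get $f(n,d)\le(2d+1)f(\lfloor n/2\rfloor,d)$, and the claim follows.
\end{proof}

\section{Growing a face against an opponent}\label{sec:game}

In this section $\Sigma$ is a complex on a set $V$ of $n\ge1$ vertices, and all its minimal nonfaces have at most $h$ vertices. Two players grow a face $\rho$ of $\Sigma$, starting from $\rho=\emptyset$. In each turn, \emph{Opponent} names
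\begin{itemize}
\item a set $W$ of at least $n/2$ vertices of $\lk_\Sigma(\rho)$, and
\item two sets $\tau^-,\tau^+$, each with fewer than $4h$ vertices, such that $\rho\cup\tau^-$ and $\rho\cup\tau^+$ are faces of $\Sigma$.
\end{itemize}
Then \emph{Builder} picks $v\in W$ and adds it to $\rho$. The turn is a \emph{fault} if $\rho\cup\tau^-$ or $\rho\cup\tau^+$ thereby ceases to be a face. Opponent runs out of legal moves after at most $n$ turns, and we show that Builder can get there with very few faults. Put
\[
L=10^4h^2\lceil\ln(n+3)\rceil,\qquad m=L^8,\qquad R=m^h .
\]

\begin{theorem}\label{thm:game}
No deterministic strategy of Opponent supplies a legal move after every play with at most $R$ faults.
\end{theorem}

For $h=2$ the reason is simple. Builder lets each vertex arrive at random, at a rate proportional to its \emph{exposure}, which is the integral of its rate so far. If a vertex of $\tau^\pm$ is still compatible with $\rho$, then its non-neighbors have had little exposure, so faults are rare. Exposures grow exponentially, so the game is soon over. For $h\ge3$, the set of vertices in conflict with $\tau^\pm$ grows with $\rho$, and old exposure says nothing about new conflicts. We handle this with $h-1$ nested time scales, each of which controls the growth of conflicts on the next finer one.

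The argument uses a sampling principle familiar from learning theory and linear programming \cite{BEHW87,Cla95}. The small set $C$ in Lemma~\ref{lem:growth} plays a role like that of the fingerprints in the hypergraph container method \cite{BMS15,ST15}.

\subsection{Patterns}
Let $1\le j\le h$ and $\rho\subseteq V$. A tuple $a\in V^j$ is \emph{blocked} by $\rho$ if its entries are distinct, and some minimal nonface of $\Sigma$ contains all of them and has all its other vertices in $\rho$. This does not depend on the order of the entries, and it persists when $\rho$ grows. A \emph{pattern of order $j$} is a subset $A\subseteq V^j$. It is \emph{free} for $\rho$ if none of its members is blocked by $\rho$. For $j\le h-1$ its set of \emph{threats} is
\[
T_\rho(A)=\{v\in V:\ (a,v)\text{ is blocked by $\rho$ for some }a\in A\}.
\]
This set grows with $\rho$, and $T_\rho(A\cup A')=T_\rho(A)\cup T_\rho(A')$.

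\begin{lemma}\label{lem:basic}
Let $A$ be a pattern of order $j\le h-1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $S\subseteq V$, the pattern $A\times S$ is free for $\rho$ if and only if $S\cap T_\rho(A)=\emptyset$.
\item If $A$ is free for $\rho$, then $\rho\cap T_\rho(A)=\emptyset$.
\item If $j=h-1$, then $T_\rho(A)$ does not depend on $\rho$. If $j\le h-2$ and $w\in T_{\rho+v}(A)\setminus T_\rho(A)$, then $v\in T_\rho(A\times\{w\})$ and $w\in T_\rho(A\times\{v\})$.
\item If $\rho\cup\tau\in\Sigma$, then the Cartesian powers $\tau^i$ are free for $\rho$. If moreover $\rho+v\in\Sigma$ but $(\rho+v)\cup\tau\notin\Sigma$, then $v\in T_\rho(\tau^i)$ for some $1\le i\le h-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates the definition. For (b), if $(a,v)$ is blocked by $\rho$ and $v\in\rho$, the same nonface shows that $a$ is blocked.

For (c), an $h$-tuple is blocked exactly when its entries are distinct and form a minimal nonface. If $(a,w)$ is blocked by $\rho+v$ but not by $\rho$, then the nonface that blocks it contains $v$, and $v$ is not an entry of $(a,w)$. So $(a,w,v)$ and $(a,v,w)$ are blocked by $\rho$.

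For (d), a blocked member of $\tau^i$ would give a nonface inside $\rho\cup\tau$. A minimal nonface $M\subseteq(\rho+v)\cup\tau$ must meet $\tau$ and contain $v$, and $v\notin\tau$. If $a$ lists $M\cap\tau$, then $(a,v)$ is blocked by $\rho$.
\end{proof}

The \emph{cost} of a pattern of order $1$ is $c(A)=|A|$. For higher orders put
\[
c(A)=\min\Big\{\sum_i\big(c(A_i)+|S_i|\big):\ A=\bigcup_iA_i\times S_i,\ \ S_i\subseteq V\Big\}.
\]
Only the empty pattern has cost $0$, and
\[
c(A\cup A')\le c(A)+c(A'),\qquad c(A\times S)\le c(A)+|S|.
\]

\begin{lemma}\label{lem:count}
For $c\ge1$ there are at most $(n+3)^{3c}\le e^{Lc/10}$ patterns of cost $c$.
\end{lemma}

\begin{proof}
Encode a pattern of order $1$ by listing its vertices between brackets. For a higher order, take an optimal representation with all $A_i$ and $S_i$ nonempty. For each $i$, write between brackets the word for $A_i$ followed by a list of $S_i$. The resulting word determines the pattern. It has $c$ vertex letters and at most $c$ pairs of brackets. Pad it with blanks to length $3c$.
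\end{proof}

\subsection{Builder's strategy}
Suppose that Opponent has a strategy contradicting Theorem~\ref{thm:game}, and fix it. We play in continuous time $t\in[0,m^{h-1})$. Each vertex $v$ \emph{arrives} at a rate $\lambda_t(v)$ defined below. An arrival is a move of Builder, and Opponent answers at once. Let $\rho_t$ be the face and $W_t$ the set named by Opponent at time $t$. After fault number $R+1$, should it occur, we put $W_t=\emptyset$. We write $T_t$ for $T_{\rho_t}$.

For $0\le j\le h-1$, a \emph{$j$-period} is an interval $[im^j,(i+1)m^j)$ with $i$ an integer. Let $t_j$ be the start of the $j$-period that contains $t$, so that $0=t_{h-1}\le\dots\le t_0\le t$. At time $t$ define the weights
\[
Y_j(v)=\frac1n+\int_{t_j}^{t_{j-1}}\lambda_x(v)\,dx\qquad(1\le j\le h-1).
\]
Thus $Y_j$ is constant during each $(j-1)$-period.

Next we define the sets of \emph{avoided} vertices $\emptyset=D_h\subseteq D_{h-1}\subseteq\dots\subseteq D_1$ at time $t$. Given $D_{j+1}$, partition $V\setminus D_{j+1}$ into \emph{$j$-classes} according to the value of $\lfloor\log Y_j(v)\rfloor$. For each $j$-class $U$, let $A_U$ maximize
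\begin{equation}\label{eq:max}
Y_j\big(T_t(A)\cap U\big)-8L\,c(A)
\end{equation}
among the patterns $A$ of order $j$ that are free for $\rho_t$. Ties are broken by a fixed rule. Put
\[
D_j=D_{j+1}\cup\bigcup_U\big(T_t(A_U)\cap U\big).
\]
Finally, the rates are
\begin{equation}\label{eq:rate}
\lambda_t(v)=\min_{1\le j\le h-1}\frac{Y_j(v)}{L^6\,m^{j-1}}\quad\text{if }v\in W_t\setminus D_1,\qquad\lambda_t(v)=0\quad\text{otherwise}.
\end{equation}
The rates are bounded, are determined by the past, and change only at arrivals and at integer times. So the process is well defined. For $j\le h-2$, integrating \eqref{eq:rate} over $[t_j,t_{j-1})$, where $Y_{j+1}$ is constant, gives
\begin{equation}\label{eq:nested}
Y_j(v)\ \le\ \frac1n+L^{-6}\,Y_{j+1}(v).
\end{equation}

\subsection{A typical play}
Let $s$ be a fixed time, and for $t\ge s$ let $Z_t\subseteq V$ be a set that is determined by the play up to time $t$ and changes only at arrivals. An arrival \emph{hits} $Z$ if the arriving vertex lies in $Z$ just before it arrives. Let $N_t$ be the number of hits in $(s,t]$, and let $H_t=\int_s^t\lambda_x(Z_x)\,dx$. It is standard that $\mathbf 1_{\{N_t=0\}}e^{H_t}$ and $2^{N_t}e^{-H_t}$ are nonnegative martingales starting at $1$; see \cite{Bre81}. By the maximal inequality, for every $z>0$,
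\begin{equation}\label{eq:mart}
\Pr\big[\exists t:\ N_t=0,\ H_t>z\big]\le e^{-z},\qquad \Pr\big[\exists t:\ N_t>2H_t+2z\big]\le e^{-z}.
\end{equation}

For each $c\ge1$, let $S_c$ be the set obtained by drawing $L^4c$ vertices uniformly with replacement, independently of the play. These samples are used only in the analysis.

\begin{lemma}\label{lem:typical}
With positive probability the following hold for all integer times $s$, all $t\ge s$, and all patterns $A$ of cost $c\ge1$.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item Every vertex $v$ has $\int_0^t\lambda_x(v)\,dx\le L$.
\item If $A$ has order at most $h-1$ and no vertex of $T_s(A)$ arrives in $(s,t]$, then $\int_s^t\lambda_x(T_s(A))\,dx\le Lc$.
\item If $A$ has order at most $h-2$ and $Z_x=T_x\big(A\times(S_c\setminus T_x(A))\big)$, then $N_t\le2H_t+2Lc$.
\item If $A$ has order at most $h-2$ and $C\subseteq V$ has at most $3Lc$ elements, then $T_t(A)\setminus\big(T_s(A)\cup T_t(A\times C)\big)$ meets $S_c$ or has at most $n/L^2$ elements.
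\item The number of faults up to time $t$ is at most $2L+2\int_0^t\lambda_x(B_x)\,dx$, where $B_x\subseteq W_x$ is the set of vertices whose arrival would be a fault.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex has rate $0$ once it has arrived. So by \eqref{eq:mart}, (E1) and (E5) fail with total probability at most $(n+1)e^{-L}$.

Since $\ln L\le\sqrt L$ and $h\le\sqrt L/100$, there are at most $L^{8h}\le e^{L/10}$ integer times. Condition on the samples, and apply \eqref{eq:mart} and Lemma~\ref{lem:count}. Each of (E2) and (E3) fails with probability at most $\sum_{c\ge1}e^{L/10+Lc/10-Lc}$.

For (E4), condition on the play. There are at most $(n+1)^2$ pairs $(\rho_s,\rho_t)$. For a given $c$ there are at most $e^{Lc/10}$ patterns $A$ and at most $(n+1)^{3Lc}$ sets $C$. Hence (E4) concerns at most $e^{L^2c/2}$ sets. A fixed set with more than $n/L^2$ elements misses $S_c$ with probability at most $e^{-L^2c}$. So (E4) fails with probability at most $\sum_{c\ge1}e^{-L^2c/2}$. These bounds add up to less than $1$.
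\end{proof}

From now on we fix a play and samples for which (E1)--(E5) hold. The rest of the argument is deterministic. By (E1), all weights lie in $[1/n,L+1]$. So for each $j$ the number of $j$-classes is at most $\log(n(L+1))+2\le L$.

\begin{lemma}\label{lem:safe}
If $A$ has order $j\le h-1$ and is free for $\rho_t$, then at time $t$
\[
Y_j\big(T_t(A)\setminus D_j\big)\le8L^2c(A)\qquad\text{and}\qquad\lambda_t\big(T_t(A)\big)\le\frac{8\,c(A)}{L^4m^{j-1}} .
\]
\end{lemma}

\begin{proof}
Let $U$ be a $j$-class. The pattern $A\cup A_U$ is free and has cost at most $c(A)+c(A_U)$. Since $A_U$ maximizes \eqref{eq:max}, the set $(T_t(A)\setminus T_t(A_U))\cap U$ has $Y_j$-weight at most $8Lc(A)$. Summing over the classes gives the first inequality. The second follows from \eqref{eq:rate}, because $\lambda_t$ vanishes on $D_j$.
\end{proof}

\subsection{Few vertices are avoided}
The next lemma is the key step. Almost all the threats that a pattern of order $j$ acquires during one $j$-period are accounted for by a cheap pattern of order $j+1$.

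\begin{lemma}\label{lem:growth}
Let $A$ be a pattern of order $j\le h-2$ and cost $c\ge1$, let $t$ be a time, and put $s=t_j$. There is a set $C\subseteq\rho_t$ with $|C|\le3Lc$ such that
\[
\big|\,T_t(A)\setminus\big(T_s(A)\cup T_t(A\times C)\big)\big|\ \le\ n/L^2 .
\]
\end{lemma}

\begin{proof}
Let $Z_x$ be as in (E3), and let $C$ consist of the arrivals in $(s,t]$ that hit $Z$. The pattern $A\times(S_c\setminus T_x(A))$ has order $j+1$ and cost at most $2L^4c$, and it is free for $\rho_x$ by Lemma~\ref{lem:basic}(a). So Lemma~\ref{lem:safe} gives $\lambda_x(Z_x)\le16c/m^j$. As $t-s\le m^j$, we get $H_t\le16c$, and (E3) yields $|C|\le32c+2Lc\le3Lc$.

Suppose that $w\in S_c$ lies in $T_t(A)\setminus T_s(A)$. Then $w$ became a threat to $A$ at the arrival of some vertex $v$ in $(s,t]$. Let $\rho$ be the face just before this arrival. By Lemma~\ref{lem:basic}(c) we have $v\in T_\rho(A\times\{w\})$, so the arrival hits $Z$, and $v\in C$. By the same lemma, $w\in T_\rho(A\times\{v\})\subseteq T_t(A\times C)$. Hence the set in the statement misses $S_c$, and (E4) applies.
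\end{proof}

\begin{lemma}\label{lem:avoid}
At all times $|D_1|\le n/4$.
\end{lemma}

\begin{proof}
Fix a time $t$, an index $j$ and a $j$-class $U$. Put $s=t_j$, $A=A_U$, $c=c(A)$ and $X=T_t(A)\cap U$. There are at most $hL$ pairs $(j,U)$, and $4h/L\le1/4$. So it suffices to show that $|X|\le4n/L^2$. We may assume $X\ne\emptyset$, so that $c\ge1$. Comparing $A$ with the empty pattern in \eqref{eq:max} gives
\begin{equation}\label{eq:big}
Y_j(X)\ge8Lc .
\end{equation}

Let $X_1=X\cap T_s(A)$. Since $A$ is free for $\rho_t$, no vertex of $T_s(A)\subseteq T_t(A)$ has arrived by time $t$, by Lemma~\ref{lem:basic}(b). So (E2) gives $Y_j(X_1)\le1+Lc\le2Lc$. If $j=h-1$, then $X=X_1$ by Lemma~\ref{lem:basic}(c), which contradicts \eqref{eq:big}. Hence $j\le h-2$.

Take $C$ from Lemma~\ref{lem:growth}, and let $X_2=X\cap T_t(A\times C)$. The pattern $A\times C$ has cost at most $4Lc$. It is free for $\rho_t$ by Lemma~\ref{lem:basic}(a) and (b), because $C\subseteq\rho_t$. Also $X_2\subseteq U$ is disjoint from $D_{j+1}$. So \eqref{eq:nested} and Lemma~\ref{lem:safe} give
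\[
Y_j(X_2)\ \le\ 1+L^{-6}\cdot8L^2\cdot4Lc\ \le\ 2Lc .
\]
By \eqref{eq:big}, the remaining set $X_3=X\setminus(X_1\cup X_2)$ carries at least half of the $Y_j$-weight of $X$. The values of $Y_j$ on $U$ differ by a factor of at most $2$, so $|X|\le4|X_3|$. Finally $|X_3|\le n/L^2$ by Lemma~\ref{lem:growth}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:game}]
We first count the faults. By Lemma~\ref{lem:basic}(d), the set $B_t$ is covered by the threats to the free patterns $(\tau^\pm)^i$ with $1\le i\le h-1$. Each of these has cost at most $4h^2$. So $\lambda_t(B_t)\le64h^3/L^4\le1$ by Lemma~\ref{lem:safe}. By (E5) there are at most $2L+2m^{h-1}\le R$ faults. Hence Opponent always has a legal move, and Lemma~\ref{lem:avoid} gives
\begin{equation}\label{eq:many}
|W_t\setminus D_1|\ge n/4\qquad\text{for all }t .
\end{equation}

Now fix a vertex $v$. Call a time \emph{$j$-tight} if $v\in W_t\setminus D_1$ and the minimum in \eqref{eq:rate} is attained at $j$. Divide a $j$-period into its $m$ consecutive $(j-1)$-periods. In the $i$-th one, let $y_i$ be the value of $Y_j(v)$ and let $a_i\in[0,1]$ be the proportion of $j$-tight times. Let $y_{m+1}$ be $1/n$ plus the integral of $\lambda_x(v)$ over the whole $j$-period. Then
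\[
y_1=\frac1n,\qquad y_{i+1}\ge(1+L^{-6}a_i)\,y_i,\qquad y_{m+1}\le\frac1n+L,
\]
where the last inequality is (E1). Taking logarithms, we find
\[
\sum_ia_i\ \le\ 2L^6\ln(1+nL)\ \le\ L^7=\frac mL .
\]
So at most a fraction $1/L$ of all times are $j$-tight. Summing over $j$, every vertex lies in $W_t\setminus D_1$ for at most a fraction $h/L<1/4$ of the time. This contradicts \eqref{eq:many}.
\end{proof}

\section{Upper bounds: proof of Main Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:upper}

Both theorems follow from one recursion, in which $L$ is as in Section~\ref{sec:game}.

\begin{proposition}\label{prop:rec}
Let $J$ be a window for a complex $\Delta$ of type $(n,d)$, where $n\ge1$ and $d>2k+16h$. Then
\[
|J|\le L^{9h}\,u,\qquad\text{where }u=\max\big\{f(\lfloor7n/8\rfloor,d),\ f(n,\lfloor7d/8\rfloor)\big\}.
\]
\end{proposition}

We keep this notation until the proposition is proved. Let $\Sigma\supseteq\Delta$ be the complex on $V$ whose minimal nonfaces are those of $\Delta$ with at most $h$ vertices. Since $d-k>d/2+8h$, property $(\mathrm G_{h,k})$ shows that
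\begin{equation}\label{eq:agree}
\text{every face of $\Sigma$ with at most $d/2+8h$ vertices is a face of $\Delta$.}
\end{equation}
For $\sigma\in\Delta$ put
\[
K(\sigma)=\sigma\cup\{v\in V:\sigma+v\notin\Sigma\},\qquad\load(\sigma)=\max\Big\{\frac{|K(\sigma)|}n,\ \frac{|\sigma|}d\Big\}.
\]
Call $\sigma$ \emph{short} if $\load(\sigma)\ge1/8$. A face that contains a short face is short.

\begin{lemma}\label{lem:short}
Every facet of $\Delta$ is short, and every short face $\sigma$ has $|I(\sigma)\cap J|\le u$.
\end{lemma}

\begin{proof}
If a facet $F$ has fewer than $d/8$ vertices, then $K(F)=V$ by \eqref{eq:agree}. The second claim follows from Lemma~\ref{lem:link} with $J'=I(\sigma)\cap J$, because $V(\sigma,J')$ is disjoint from $K(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $\rho$ and $\mu$ be disjoint sets with $\rho\cup\mu\in\Delta$, $|\mu|\ge4h$ and $\load(\rho\cup\mu)>1/4$. Then there is a nonempty $\mu'\subseteq\mu$ with $|\mu'|\le(1-\frac1{4h})|\mu|$ such that $\rho\cup\mu'$ is short.
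\end{lemma}

\begin{proof}
Obtain $\mu'$ by deleting a uniformly random set of $\lceil|\mu|/(4h)\rceil\le|\mu|/(2h)$ vertices from $\mu$. If $|\rho\cup\mu|>d/4$, every outcome works. Otherwise $|K(\rho\cup\mu)|>n/4$. Each $v\in K(\rho\cup\mu)$ already lies in $K(\omega)$ for some $\omega\subseteq\rho\cup\mu$ with $|\omega|<h$. With probability at least $1/2$, no vertex of $\omega$ is deleted. So the expected size of $K(\rho\cup\mu')$ exceeds $n/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Suppose that $|J|>L^{9h}u$. We construct a strategy for Opponent in the game on $\Sigma$ that contradicts Theorem~\ref{thm:game}. Opponent maintains two \emph{pointers} $p^-,p^+\in J$ and two \emph{markers} $\mu^-,\mu^+\subseteq V\setminus\rho$, such that $\rho\cup\mu^-$ and $\rho\cup\mu^+$ are short faces of $\Delta$ and
\begin{equation}\label{eq:inv}
\max I(\rho\cup\mu^-)\le p^-,\qquad\min I(\rho\cup\mu^+)\ge p^+ .
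\end{equation}
At the start, $p^-=\min J$, $p^+=\max J$, and $\mu^\pm$ is a facet with $I(\mu^\pm)=\{p^\pm\}$. We check at the end that $p^+-p^-\ge2u$ throughout. Granting this, \eqref{eq:inv} gives $I(\rho)\supseteq[p^-,p^+]$. So $\rho$ is not short, by Lemma~\ref{lem:short}, and in particular $|\rho|<d/8$.

A turn has three steps. We describe them on the left side; the right side is symmetric. All choices are made by a fixed rule.

\smallskip
\emph{Step 1: thinning.} As long as $|\mu^-|\ge4h$ and $\load(\rho\cup\mu^-)>1/4$, replace $\mu^-$ by the set $\mu'$ of Lemma~\ref{lem:thin}, and increase $p^-$ by $u$. To see that \eqref{eq:inv} is preserved, let $p$ be the old pointer. The interval $I(\rho\cup\mu')$ contains the old interval, so it has a point that is at most $p$. By Lemma~\ref{lem:short} it cannot contain all of $[p,p+u]\subseteq J$. Hence its maximum is below $p+u$.

\smallskip
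\emph{Step 2: the move.} There are two cases.
\begin{itemize}
\item If $|\mu^-|\ge4h$, put $W^-=V\setminus K(\rho\cup\mu^-)$ and $\tau^-=\emptyset$. Here $\load(\rho\cup\mu^-)\le1/4$. So $|W^-|\ge3n/4$, and by \eqref{eq:agree} we have $(\rho+v)\cup\mu^-\in\Delta$ for all $v\in W^-$.
\item If $|\mu^-|<4h$, put $W^-=V(\rho,[p^-,p^-+u])$ and $\tau^-=\mu^-$. The interval $[p^-,p^-+u]$ has $u+1$ elements, so $|W^-|>7n/8$ by Lemma~\ref{lem:link}.
\end{itemize}
In both cases $W^-$ consists of vertices of $\lk_\Delta(\rho)$. Opponent names $\tau^-$, $\tau^+$ and $W=W^-\cap W^+$. This move is legal, since $|W|\ge n/2$.

\smallskip
\emph{Step 3: the update.} Let Builder pick $v\in W$. If $(\rho+v)\cup\mu^-\in\Delta$, the new marker is $\mu^-\setminus\{v\}$ and the pointer stays. Otherwise we are in the second case of Step~2. The set $(\rho+v)\cup\mu^-$ then has at most $d/8+4h$ vertices, so by \eqref{eq:agree} it is not a face of $\Sigma$ either. Thus the turn is a fault. By the definition of $W^-$ and of a window, there is a facet $F\supseteq\rho+v$ with $I(F)=\{t\}$ for some $t\le p^-+u$. Opponent \emph{restarts} with the marker $F\setminus(\rho+v)$ and increases $p^-$ by $u$. In both cases the new face $\rho\cup\mu^-$ is short and satisfies \eqref{eq:inv}.

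\smallskip
Consider a play with at most $R$ faults. Each side has at most $R$ restarts. A marker begins with at most $n$ vertices, so it is thinned at most $4h\ln n$ times before the next restart. Each pointer therefore moves by at most $(R+1)(4h\ln n+1)u\le RLu/4$ in total. Since $|J|>L^{9h}u\ge RL^2u$, we indeed have $p^+-p^-\ge2u$ throughout. So the strategy supplies a legal move after every such play, contrary to Theorem~\ref{thm:game}.
\end{proof}

\begin{proof}[\bf Proof of Main Theorems~\ref{thm:A} and~\ref{thm:B}]
By Lemma~\ref{lem:normal} it suffices to bound $f(n,d)$ for $d\le n$. If $h>\log n$, then Lemma~\ref{lem:KK} gives $f(n,d)=n^{O(\log n)}=n^{O(h)}$. So let $h\le\log n$. Let $L$ be the value belonging to $n$; it is at least the value belonging to any $n'\le n$, and $\log L=O(\log\log n)$.

Put $d_0=2k+16h$. Let $g(x)$ be the number of applications of $x\mapsto\lfloor7x/8\rfloor$ needed to reach $0$. Then $g$ is nondecreasing, and $g(n)\le1+6\log n$. We claim that every window $J$ for a complex of type $(n',d')$, with $n',d'\le n$, satisfies
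\[
|J|\ \le\ L^{9h\,(g(n')+g(d'))}\,(2d_0+1)^{1+\log n}.
\]
For $n'=0$ this is trivial, and for $d'\le d_0$ it follows from Lemma~\ref{lem:KK}. In all other cases it follows from Proposition~\ref{prop:rec}, by induction on $n'+d'$. Hence
\[
\log f(n,d)=O\big((h\log L+\log d_0)\log n\big)=O\big((h\log\log n+\log(k+2))\log n\big).
\]
This proves Main Theorem~\ref{thm:B}, and $k=0$ gives Main Theorem~\ref{thm:A}.
\end{proof}

\subsection{A bound in terms of the height}
The number $n-d$ is the height of the Stanley--Reisner ideal. So the next bound depends only on the height and on the degrees of the generators.

\begin{corollary}\label{cor:height}
Let $\Delta$ be a normal $(d-1)$-dimensional complex on $n$ vertices, with $b=n-d\ge4$, whose minimal nonfaces have at most $h$ vertices. Then
\[
\diam(\Delta)\ \le\ b^{\,O(h^2(\log h+\log\log b))}.
\]
\end{corollary}

\begin{proof}
For each face fix a facet containing it. Build a rooted tree of sets, starting from $\emptyset$. If a node is a face with fewer than $h$ vertices, its children are obtained by adding one of the $b$ vertices outside its facet. All other nodes are leaves. A nonface has a vertex outside any given facet, so every minimal nonface occurs as a leaf. Hence there are at most $b^h$ minimal nonfaces.

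A vertex in no minimal nonface lies in all facets, and deleting it changes neither $b$ nor the dual graph. So we may assume that $n\le hb^h\le b^{2h}$, and apply Main Theorem~\ref{thm:A}.
\end{proof}

\section{Lower bounds: proof of Main Theorem~\ref{thm:C}}\label{sec:lower}

For $d\ge2$, an \emph{$(n,d,\ell)$-ramp} is a normal $(d-1)$-dimensional complex on $n$ vertices, with no minimal nonface of more than three vertices, together with two facets $A$ and $Z$ at distance at least $\ell$.

\begin{proposition}\label{prop:ramp}
If there is an $(n,d,\ell)$-ramp, then there is a $(4n+8d,\,2d,\,5\ell)$-ramp.
\end{proposition}

\begin{proof}
Take four disjoint copies $(\Gamma_i,A_i,Z_i)$ of the given ramp, for $1\le i\le4$. To the unordered pairs of indices assign the levels
\[
a_{12}=0,\qquad a_{13}=a_{24}=1,\qquad a_{14}=a_{23}=2,\qquad a_{34}=3 .
\]
The three pairs containing a given index have consecutive levels; in the language of \cite{EHRR10}, this is a connected layer family. Call the six joins $Q_{ij}=\Gamma_i*\Gamma_j$ \emph{squares}.

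There are eight triples $(i;j,j')$ with $a_{ij'}=a_{ij}+1$. For each of them, form a sequence that lists $Z_j$, then $d$ \emph{new} vertices used for this triple only, and then $A_{j'}$. Let $P$ be the complex whose facets are the sets of $d$ consecutive terms. It is flag and normal. Its facets other than $Z_j$ and $A_{j'}$ contain new vertices, and none of its facets meets both $Z_j$ and $A_{j'}$. Call $\Gamma_i*P$ the \emph{bridge} $(i;j,j')$.

Let $\Delta$ be the union of the squares and the bridges. It is pure, its facets have $2d$ vertices, and it has $4n+8d$ vertices. Each square and each bridge is normal, being a join of normal complexes. We use two observations.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A face with a new vertex lies in exactly one bridge and in no square.
\item A face of the bridge $(i;j,j')$ without new vertices lies in a facet that this bridge shares with $Q_{ij}$ or with $Q_{ij'}$. In particular, the faces of $\Delta$ without new vertices are exactly the faces of the squares.
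\end{enumerate}

\smallskip
\emph{Normality.} Let $\sigma$ be a face; we show that the facets containing it induce a connected subgraph. If $\sigma$ has a new vertex, this follows from (i). Otherwise, by (ii), it suffices to connect the squares containing $\sigma$ through facets containing $\sigma$. If $\sigma$ meets two copies, there is only one such square. If $\sigma\in\Gamma_i$, then the bridge $(i;j,j')$ shares a facet containing $\sigma$ with each of $Q_{ij}$ and $Q_{ij'}$. So the two bridges with first index $i$ connect the three squares with index $i$. This settles the case $\sigma\ne\emptyset$, and applying it to all $i$ settles the case $\sigma=\emptyset$.

\smallskip
\emph{Minimal nonfaces.} Let $S$ be a set whose subsets with at most three elements are all faces. We show that $S$ is a face. By (ii) and the hypothesis on the ramp, the part of $S$ in each copy $\Gamma_i$ is a face of $\Gamma_i$. If $S$ has no new vertex, then by (ii) it meets at most two copies, so it lies in a square. Suppose that $S$ contains a new vertex $w$ of a bridge $\Gamma_i*P$. By (i), the face $\{w,x,y\}$ lies in this bridge for all $x,y\in S$. So the part of $S$ outside $\Gamma_i$ is a clique of $P$, and hence a face of $P$. Thus $S$ lies in the bridge.

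\smallskip
\emph{Distance.} For a facet $F_i$ of $\Gamma_i$ put $\varphi(F_i)=\min\{\dist(A_i,F_i),\ell\}$. Define the \emph{altitude} of a facet of $\Delta$ to be
\begin{align*}
&a_{ij}\,\ell+\varphi(F_i)+\varphi(F_j)&&\text{for a facet $F_i\cup F_j$ of }Q_{ij},\\
&a_{ij'}\,\ell+\varphi(F_i)&&\text{for a facet $F_i\cup G$ of the bridge }(i;j,j').
\end{align*}
The two rules agree where both apply, because $\varphi(Z_j)=\ell$ and $\varphi(A_{j'})=0$.

Let $E$ be a face with $2d-1$ vertices. We claim that the altitudes of the facets containing $E$ differ by at most $1$. This is clear within a single square or bridge, which covers the case that $E$ has a new vertex. Otherwise $E$ consists of a facet $F_i$ of some $\Gamma_i$ and of $d-1\ge1$ vertices of some $\Gamma_j$. A facet that contains $E$ and is not in $Q_{ij}$ has a new vertex, and lies in a bridge with first index $i$. It then has the same altitude as the facet $F_i\cup Z_j$ or $F_i\cup A_j$ of that bridge, which contains $E$ and lies in $Q_{ij}$. This proves the claim.

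The facets $A_1\cup A_2$ and $Z_3\cup Z_4$ have altitudes $0$ and $5\ell$. So their distance is at least $5\ell$.
\end{proof}

\begin{proof}[\bf Proof of Main Theorem~\ref{thm:C}]
A path with $\ell+1$ edges is an $(\ell+2,2,\ell)$-ramp. Let $\Gamma_{r,\ell}$ be the result of applying Proposition~\ref{prop:ramp} to it $r$ times. Each application doubles $d$ and multiplies $n+4d$ by $4$, which gives the stated values. For $\ell=10$ we have $n\le20\cdot4^r$. So the diameter is at least $10\,(n/20)^{\log_45}\ge\frac14\,n^{\log_45}$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Counterexamples in fixed dimension}
The complexes $\Gamma_{1,\ell}$ are $3$-dimensional, with $4\ell+24$ vertices and diameter at least $5\ell$. They violate the Hirsch bound for $\ell>20$. The complex $\Gamma_{4,50}$ is $31$-dimensional, with $n=15232$ and diameter at least $31250>2n$. So \cite[Question~D]{LMS17} has a negative answer whether nonfaces are measured by their dimension, as in \cite{LMS17}, or by their size, as in \cite{BM26}.

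\subsection{The game with large nonfaces}
Theorem~\ref{thm:game} has no analogue for arbitrary complexes. Let $V$ consist of $x_1,\dots,x_q$ and a set $Y$ of $3q$ further vertices. Declare $\sigma$ to be a face if $|\sigma\cap Y|<i$ whenever $x_i\in\sigma$. In turn $i\le q$, Opponent names $W=Y\setminus\rho$ and $\tau^-=\tau^+=\{x_i\}$. These moves are legal, and each of the first $n/4$ turns is a fault, whatever Builder does.

\section{Questions}\label{sec:questions}

\begin{question}
For fixed $h$, is the diameter in Main Theorem~\ref{thm:A} bounded by a polynomial in $n$? This is open even for $h=3$, where the degree would have to be at least $\log_45$. Our proof loses a power of $\log n$ in each of the $O(\log n)$ applications of Proposition~\ref{prop:rec}.
\end{question}

\begin{question}
Can the factor $h$ in the exponent be replaced by a power of $\log h$? Main Theorem~\ref{thm:A} improves on the Kalai--Kleitman bound only when $h$ is small compared with $\log d/\log\log n$.
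\end{question}

\begin{question}
Are there simplicial polytopes with superlinear dual diameter whose minimal nonfaces have at most three vertices?
\end{question}

\begin{question}
Take a linear program over a simple polytope whose facets have the Helly property of Main Theorem~\ref{thm:A}. Is every vertex joined to an optimal one by a \emph{monotone} path of length $n^{O(h\log\log n)}$?
\end{question}

\end{document}
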